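\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\orbh}{\mathcal{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\begin{document}

\title[Kleinian groups with two parabolic generators]
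{A short proof of the classification of non-free Kleinian groups
with two parabolic generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the non-free Kleinian groups with two
non-commuting parabolic generators are the hyperbolic $2$-bridge link groups
and the Heckoid groups. It uses neither the tameness theorem nor the
classification of dihedral orbifolds and their symmetries.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Groups with two parabolic generators entered knot theory through Riley's work
on representations of $2$-bridge knot groups \cite{Riley1972}. Those which are
discrete and free make up the closure of the Riley slice
(see \cite{Keen-Series, Ohshika-Miyachi}). Outside this set Riley found two
kinds of discrete groups: the groups of hyperbolic $2$-bridge links, and
certain groups with torsion which he named Heckoid groups \cite{Riley1992}.
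The latter were given an explicit definition by Lee and Sakuma \cite{LS}.

Adams \cite{Adams}, building on Boileau and Zimmermann \cite{BZ}, showed that
there are no further torsion-free examples of finite covolume. The complete
classification was announced by Agol \cite{Agol} and proved by Akiyoshi,
Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}. Our aim is to give a simpler
proof of it.

\begin{theorem}
\label{main-theorem}
Let $\Gamma$ be a Kleinian group which is not free. Then $\Gamma$ has a
generating pair consisting of non-commuting parabolic transformations precisely
when it is conjugate to one of the following.
\begin{enumerate}
\item
A hyperbolic $2$-bridge link group $G(q/p)$, with $\gcd(p,q)=1$ and
$q\not\equiv\pm1\pmod p$.
\item
A Heckoid group $G(r;n)$, with $r\in\QQ$ and $n\in\frac12\NN_{\ge3}$.
\end{enumerate}
\end{theorem}

The proof in \cite{AOPSY} compactifies $\HH^3/\Gamma$ by a relative tameness
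theorem for orbifolds, and turns it by surgery into an orbifold with dihedral
fundamental group. Such orbifolds are classified, geometry by geometry, and the
isometry groups of the spherical ones are computed. The surgery is then undone
case by case, with the help of these isometry groups and of $\ZZ_2$-homology.
The recent extension to elliptic generators of even order by Martin and
Schillewaert \cite{MS} relies on the same compactification and the same
classification.

We work throughout with the larger group $G$ obtained by adjoining the
half-turns that invert and exchange the generators. This has two advantages.
First, the geodesic joining the two parabolic fixed points now projects into
the singular set, so that a compressing disc can cross it only once. A single
crossing would make $\Gamma$ free. This one observation yields a compact core,
in place of tameness, and also shows that the surgered orbifold has finite
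fundamental group. Second, only one edge is filled in, and the generators of
the resulting finite subgroup of $\SO(4)$ can be written down at sight, together
with the position of that edge. The link groups and all three types of Heckoid
group come out of this single computation.

Several ingredients are borrowed. The half-turns are classical
\cite[Section 5.4]{Thurston}. They underlie the definition of the Heckoid
groups in \cite{Agol, LS}, and they are adjoined one at a time in two special
cases in \cite{AOPSY}. Surgery of order $2$ goes back to \cite{BZ, Adams, Agol},
and the proof that the generators are primitive is from \cite{Adams}. The way we
exclude bad suborbifolds, and the surgeries we perform on rigid cusps, are taken
from \cite[Sections 6, 10 and 11]{AOPSY}. Finding a core by compression is in the
tradition of Scott \cite{Scott} and Feighn and Mess \cite{FM}, and the use of a
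level surface in Lemma \ref{lem:finite} is Stallings' method. We quote no result
of \cite{AOPSY}. Like that paper, we do depend on the orbifold theorem and the
Poincar\'e conjecture.

The plan is as follows. Section \ref{sec:facts} states the general theorems
that we quote, and Section \ref{sec:Heckoid} defines the groups in Theorem
\ref{main-theorem}. Sections \ref{sec:spherical} and \ref{sec:surgery} contain
the computation in $\SO(4)$ and a lemma on surgery. The group $G$ is introduced
in Section \ref{sec:extension}. After an outline in Section \ref{sec:outline},
the theorem is proved in Sections \ref{sec:rigid}--\ref{sec:filling}.

\begin{notation}
Orbifolds and suborbifolds of dimensions $2$ and $3$ are smooth and orientable.
We write $\pi_1(X)$ for the orbifold fundamental group of $X$ and $|X|$ for its
underlying space. The disc and the sphere with cone points of indices
$n_1,n_2,\dots$ are $D^2(n_1,n_2,\dots)$ and $S^2(n_1,n_2,\dots)$; index $1$
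means a regular point. A \emph{vertex} of a $3$-orbifold is a point with
non-cyclic local group, and the vertices cut the singular set into \emph{edges}.
A \emph{four-group} is a group isomorphic to $(\ZZ_2)^2$.
\end{notation}

\section{Basic facts concerning $3$-orbifolds}
\label{sec:facts}

Our terminology is that of \cite{BMP}. An orbifold is \emph{good} if it is
covered by a manifold. The \emph{bad} $2$-orbifolds are the $S^2(m,n)$ with
$1\le m<n$. A finite orthogonal quotient of a sphere is \emph{spherical}, and
one of a disc or a ball is \emph{discal}. In a good $3$-orbifold, the local
groups and the groups of all spherical and discal $2$-suborbifolds inject into
the fundamental group. A complete hyperbolic $3$-orbifold is
\emph{irreducible}: it has no bad $2$-suborbifold, and each spherical
$2$-suborbifold bounds a discal $3$-suborbifold (see \cite[Chapter 3]{BMP}).

\begin{theorem}
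\label{thm:orbifold}
\begin{enumerate}
\item
A compact connected $3$-orbifold without bad $2$-suborbifolds is good.
\item
A closed good $3$-orbifold with finite fundamental group and nonempty singular
set is isomorphic to $S^3/Q$ for a finite group $Q<\SO(4)$.
\end{enumerate}
\end{theorem}

Here (1) is \cite[Corollary 1.3]{BLP}. In (2), the universal cover is $S^3$ by
Perelman's solution of the Poincar\'e conjecture (see \cite{MT}), and the action
is conjugate to an orthogonal one by \cite[Corollary 1.1]{BLP}.

A simple loop in a $2$-orbifold $F$ is \emph{essential} if it bounds no discal
suborbifold of $F$. If $F$ lies in a $3$-orbifold $X$, a \emph{compressing disc}
for $F$ is a suborbifold $\Delta\cong D^2(n)$, $n\ge1$, of $\interior X$ such
that $\Delta\cap F=\partial\Delta$ is essential in $F$. The equivariant loop
theorem of Meeks and Yau has the following consequence
\cite[Corollary 3.20]{BMP}.

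\begin{theorem}
\label{thm:loop}
Let $F$ be a compact, possibly disconnected, $2$-suborbifold properly embedded
in a good $3$-orbifold. If $F$ has no compressing disc, then each component of
$F$ is $\pi_1$-injective.
\end{theorem}

The \emph{complexity} of $F$ is the largest number of disjoint, pairwise
non-parallel essential loops in $F$. It drops when $F$ is compressed along a
compressing disc.

\section{$2$-bridge link groups and Heckoid groups}
\label{sec:Heckoid}

Let $\TT=\RR^2/\ZZ^2$, and for $s\in\QQ\cup\{\infty\}$ let $C_s<\TT$ be the
circle subgroup of slope $s$. The mapping cylinder of $\TT\to\TT/C_s$ is a solid
torus bounded by $\TT$. Give its core the index $d\ge1$, and let $U(s;d)$ be its
quotient by the involution induced by $x\mapsto-x$. This is a ball containing
the rational tangle of slope $s$, with index $2$, and the core tunnel of that
tangle, with index $d$. For $r\in\QQ$ and $m\ge1$, put
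\[
\OO(r;2,m)=U(\infty;2)\cup_{\TT/\pm1}U(r;m).
\]
This is the $3$-sphere in which the $2$-bridge link $K(r)$ and its upper tunnel
$\tau_+$ have index $2$, and its lower tunnel $\tau_-$ has index $m$. It has two
vertices if $m=1$, and four otherwise.

Let $m\ge2$. The edge $\epsilon$ through the image of $0\in\TT$ joins an
endpoint $v_+$ of $\tau_+$ to an endpoint of $\tau_-$. Let $\orbh(r;m)$ be the
complement of an open regular neighbourhood of the closed edge $\epsilon$. A
meridian $\mu$ of $\epsilon$ cuts $\partial\orbh(r;m)$ into a copy $P_+$ of
$D^2(2,2)$, surrounding $v_+$, and a copy of $D^2(2,m)$. This is the orbifold of
\cite[Section 3 and Proposition 5.2]{LS}. Its upper half,
$\orbh(r;m)\cap U(\infty;2)$, is the quotient of the exterior of the trivial
$2$-strand tangle by its natural $(\ZZ_2)^2$-symmetry, and the meridians of the
strands project to $\mu$. The group of this tangle exterior is free on two
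meridians. We denote its image in $\pi_1(\orbh(r;m))$ by $\Gamma(r;m)$.

If $m=2$, then $\orbh(r;2)$ is the $(\ZZ_2)^2$-quotient of the link exterior
$E(K(r))$, and $\Gamma(r;2)=\pi_1(E(K(r)))$. If $m\ge3$, the interior of
$\orbh(r;m)$ carries a geometrically finite hyperbolic structure with parabolic
locus $P_+$ \cite[Section 6]{LS}. The conformal boundary $S^2(2,m,\infty)$ has
no moduli, so this structure is unique \cite{Marden}. It makes
$\pi_1(\orbh(r;m))$ a Kleinian group, well defined up to conjugation.

\begin{definition}
\label{def:groups}
(1) The complement of $K(q/p)$ is hyperbolic of finite volume exactly when
$q\not\equiv\pm1\pmod p$. The Kleinian group uniformising it is the
\emph{hyperbolic $2$-bridge link group} $G(q/p)$.

(2) For $r\in\QQ$ and $m\ge3$, the \emph{Heckoid group} $G(r;m/2)$ is the
subgroup $\Gamma(r;m)$ of the Kleinian group $\pi_1(\orbh(r;m))$.
\end{definition}

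Each of these groups is generated by two meridians, which are parabolic. The
meridians do not commute, since $G(q/p)$ is a lattice and $G(r;m/2)$ contains a
nontrivial elliptic element, the square of a meridian of $\tau_-$. This proves
the ``if'' direction of Theorem \ref{main-theorem}. For the other direction we
shall recognise $\Gamma(r;m)$ as follows.

\begin{lemma}
\label{lem:normal-closure}
For every $m\ge2$, the group $\Gamma(r;m)$ is the normal closure of $\mu$ in
$\pi_1(\orbh(r;m))$.
\end{lemma}

\begin{proof}
The tangle group is normal in the group of the upper half and is generated by
conjugates of $\mu^{\pm1}$. The group of the upper half maps onto
$\pi_1(\orbh(r;m))$, because adding the lower half amounts to attaching a
$2$-handle $D^2(m)\times I$ and a discal $3$-orbifold.
\end{proof}

\section{Recognition of the orbifolds $\OO(r;2,m)$}
\label{sec:spherical}

\begin{proposition}
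\label{prop:spherical}
Let $Q=\langle f,h,\alpha\rangle$ be a finite subgroup of $\SO(4)$ such that
\begin{enumerate}
\item[(i)]
$\langle f,h\rangle$ is a four-group fixing a point $\tilde o\in S^3$;
\item[(ii)]
$\langle h,\alpha\rangle$ is a four-group, and is the full stabiliser of a point
$\tilde v\in S^3$;
\item[(iii)]
$S^3/Q$ has at least three vertices.
\end{enumerate}
Then, for some $r\in\QQ$ and $m\ge2$, there is an orientation-preserving
isomorphism $S^3/Q\cong\OO(r;2,m)$ under which $\tilde v$ projects to $v_+$ and
the axis of $\alpha$ near $\tilde v$ projects into $\epsilon$.
\end{proposition}

\begin{proof}
A four-group in $\SO(3)$ consists of the identity and the half-turns about three
perpendicular axes. By (ii) we may therefore identify $\RR^4$ with $\CC^2$ so
that
\[
\tilde v=(1,0),\qquad h(z,w)=(z,-w),\qquad \alpha(z,w)=(\bar z,\bar w).
\]
Since $f$ commutes with $h$, it preserves both factors of $\CC^2$. By (i) it
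reverses the axis $S^1\times\{0\}$ of $h$. So it acts as a reflection on the
first factor, and hence also on the second. Thus $A=\langle h,f\alpha\rangle$
lies in the diagonal torus $T=S^1\times S^1$, and $Q=A\sqcup A\alpha$.

Write the points of $S^3$ as $(\zeta_1\cos\theta,\zeta_2\sin\theta)$ with
$(\zeta_1,\zeta_2)\in T$ and $0\le\theta\le\pi/2$. Then $S^3/A$ is obtained from
$(T/A)\times[0,\pi/2]$ by dividing the two ends by the images of the circle
groups $1\times S^1$ and $S^1\times1$ respectively. These images are distinct.
So there is a group isomorphism $T/A\cong\TT$, of either orientation, taking
them to $C_\infty$ and $C_r$ for some $r\in\QQ$. The first core circle has index
$|A\cap(1\times S^1)|$, which is $2$ by (ii), and the second has index
$m=|A\cap(S^1\times1)|$. As $\alpha$ acts on $T/A$ by inversion, we get
$S^3/Q\cong\OO(r;2,m)$, and (iii) gives $m\ge2$. Finally, $\epsilon$ is the image
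of the arc $\{(\cos\theta,\sin\theta)\}$, which starts at $\tilde v$ and is
fixed by $\alpha$.
\end{proof}

\section{Orbifold surgery}
\label{sec:surgery}

If the index of an edge with meridian $x$ is lowered to a divisor $d\ge2$, the
result is again a $3$-orbifold, and the relation $x^d=1$ is added to the
fundamental group.

\begin{lemma}
\label{lem:surgery}
Let $M'$ be obtained from a complete hyperbolic $3$-orbifold $M$ by lowering the
indices of some edges in this way. Then every spherical $2$-suborbifold of $M'$
is $\pi_1$-injective.
\end{lemma}

\begin{proof}
A bad $2$-suborbifold of $M'$ is a sphere which meets the singular set in one
point, or in two points on different edges. Regard the same sphere as a
suborbifold of $M$. Since $M$ is irreducible, it is some $S^2(n,n)$ with $n\ge2$
and it bounds a discal $3$-orbifold. So it has two singular points, on the same
edge, a contradiction. Hence every compact connected $3$-suborbifold of $M'$ is
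good, by Theorem \ref{thm:orbifold}(1). The lemma follows, because a loop which
is trivial in $M'$ is trivial in a compact suborbifold.
\end{proof}

\section{The half-turn extension of a group with two parabolic generators}
\label{sec:extension}

Non-commuting parabolic transformations have distinct fixed points, which we may
place at $\infty$ and $0$. After rescaling we are in the following situation,
which is kept for the rest of the paper.

\begin{assumption}
The Kleinian group $\Gamma=\langle\alpha,\beta\rangle$ is not free, and
$\alpha(z)=z+\lambda$, $\beta(z)=z/(\lambda z+1)$ with $\lambda\ne0$.
\end{assumption}

Put $h(z)=-z$ and $f(z)=1/z$, so that $h\alpha h=\alpha^{-1}$ and
$f\alpha f=\beta$. Set
\[
V=\langle f,h\rangle,\qquad W=\langle h,\alpha\rangle,\qquad
G=\langle f,h,\alpha\rangle,\qquad G^*=V*_{\langle h\rangle}W.
\]
We use coordinates $(z,t)$ on $\HH^3=\CC\times\RR_+$. The axis of $h$ is
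$\eta=\{0\}\times\RR_+$, and the four-group $V$ fixes $\tilde o=(0,1)\in\eta$.
The group $W$ is infinite dihedral. Since $V$ normalises $\Gamma$, the group
$G=\Gamma V$ is Kleinian, and \emph{$\Gamma$ is the normal closure of $\alpha$
in $G$}. The stabiliser $G_\infty$ of $\infty$ is discrete and contains
$\alpha$, so it preserves the height $t$. Let $H$ be the horoball $\{t\ge5\}$.

\begin{lemma}
\label{lem:G}
\begin{enumerate}
\item
The natural epimorphism $G^*\to G$ is not injective.
\item
The element $\alpha$ is not a proper power of a translation in $G$, and
$gH\subset\{t<1\}$ for all $g\in G-G_\infty$.
\item
Let $Q$ be a quotient of $G$ in which $\alpha^2=1$. Then $h$ is central in $Q$,
and $Q$ contains no copy of the alternating group $A_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the normal form theorem, $\alpha$ and $f\alpha f$ generate a free
subgroup of $G^*$. Its image $\Gamma$ is not free.

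(2) We have $|\lambda|<2$. Otherwise the nontrivial powers of $\alpha$ would map
$\{|z|<1\}$ into $\{|z|>1\}$, those of $\beta$ would do the reverse, and $\Gamma$
would be free by ping-pong. Shimizu's lemma \cite[II.C.5]{Maskit} says that
$|c\nu|\ge1$ whenever a discrete group contains $z\mapsto z+\nu$, $\nu\ne0$, and
an element whose matrix in $\mathrm{SL}(2,\CC)$ has lower left entry $c\ne0$.
Applied to $f$, it shows that every nontrivial translation in $G$ has length at
least $1$, whence the first claim. Applied to $\alpha$ and $g$, it gives
$|c|>1/2$, so the Euclidean diameter $1/(5|c|^2)$ of $gH$ is less than $1$.

(3) In $Q$ the element $h$ commutes with $\alpha$ as well as with $f$. So
$\langle h,f\alpha\rangle$ is an abelian subgroup of index at most $2$, and
$A_4$ has no such subgroup.
\end{proof}

Let $M=\HH^3/G$, and let $o\in M$ be the image of $\tilde o$; it is a vertex. By
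(2), the cusp $H/G_\infty$ embeds in $M$. Let $M_0$ be the complement of its
interior, so that $\pi_1(M_0)=G$. Any other cusps of $M$ are left in place.

\section{Outline of the proof of Theorem \ref{main-theorem}}
\label{sec:outline}

In view of Lemma \ref{lem:normal-closure}, we want to identify $G$ with some
$\pi_1(\orbh(r;m))$ in such a way that $\alpha$ becomes $\mu$. Call the cusp
\emph{rigid} if $G_\infty$ contains a rotation of order greater than $2$, and
\emph{flexible} otherwise. Section \ref{sec:rigid} shows that the cusp is
flexible. In Section \ref{sec:core} we construct a compact core $X$ of $M_0$. In
Section \ref{sec:filling} we add to $X$ an edge of index $2$ with meridian
$\alpha$, prove that the fundamental group becomes finite, and deduce from
Proposition \ref{prop:spherical} that $X\cong\orbh(r;m)$. The value $m=2$ gives
the link groups, and the values $m\ge3$ give the Heckoid groups.

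\section{Proof of Theorem \ref{main-theorem} -- rigid cusp case}
\label{sec:rigid}

\begin{proposition}
\label{prop:rigid}
The cusp $H/G_\infty$ is not rigid.
\end{proposition}

\begin{proof}
Suppose that it is. Since $G_\infty$ contains the involution $h$, we have
\[
\partial M_0\cong S^2(2,l,n),\qquad
G_\infty=\langle a,b,c\mid a^2,\ b^l,\ c^n,\ abc\rangle,
\]
with $(l,n)=(3,6)$ or $(4,4)$. Let $e_b$ and $e_c$ be the edges of $M$ which
enter the cusp with meridians $b$ and $c$.

\smallskip
{\bf Case 1.} $(l,n)=(3,6)$. Lower the index of $e_c$ to $3$. Then
$\partial M_0$ becomes $S^2(2,3,3)$, so by Lemma \ref{lem:surgery} the image of
$G_\infty$ in $Q=G/\llangle c^3\rrangle$ is $A_4$. The translations form the
commutator subgroup of $G_\infty$, and the commutator subgroup of $A_4$ is a
four-group. Hence $\alpha^2=1$ in $Q$, contrary to Lemma \ref{lem:G}(3).

\smallskip
{\bf Case 2.} $(l,n)=(4,4)$. We first check that $e_b\ne e_c$. The group $G$ is
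generated by the half-turns $f$, $h$ and $\alpha h$, so $|M|$ is simply
connected. Adding a point at the end of the cusp gives a simply connected
$3$-manifold. If $e_b=e_c$, this edge closes up to a knot there, and the linking
number with that knot modulo $4$ defines an epimorphism $G\to\ZZ_4$. A group
generated by involutions has no such quotient.

We may therefore lower to $2$ the index of $e_b$, of $e_c$, or of both. Call the
resulting orbifolds $M_b$, $M_c$, $M_{bc}$, and their groups $Q_b$, $Q_c$,
$Q_{bc}$. By Lemma \ref{lem:surgery}, the image of $G_\infty$ in $Q_b$ is the
dihedral group $\pi_1(S^2(2,2,4))$, in which $c$ has order $4$ and $a$ is not
central. The translation subgroup of $G_\infty$ is generated by $b^2a$ and
$c^2a$, which become the commuting involutions $a$ and $c^2a$. So $\alpha^2=1$
in $Q_b$, and likewise in $Q_c$. By Lemma \ref{lem:G}(3), $h$ is central in
$Q_b$, and so it is not conjugate to $a$. It is thus conjugate in $G_\infty$ to
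$b^2$ or $c^2$, say to $b^2$.

The edge $e_b$ then descends from the cusp along the image of $\eta$. Since $o$
is a vertex, $e_b$ ends at some vertex $u$. The link of $u$ is $S^2(2,3,4)$ or
$S^2(2,2,4)$; in particular $e_c$ does not end at $u$. A link $S^2(2,3,4)$ would
survive in $M_c$ and give $A_4<S_4<Q_c$, contrary to Lemma \ref{lem:G}(3). So
the link is $S^2(2,2,4)$, and it becomes $S^2(2,2,2)$ in both $M_b$ and
$M_{bc}$. By Lemma \ref{lem:surgery} we obtain a four-group $L<Q_b$ which
injects into $Q_{bc}=Q_b/\llangle c^2\rrangle$.

But $h=1$ in $Q_b$, so $Q_b=\langle f,\alpha\rangle$ is dihedral. Its cyclic
subgroup $R=\langle f\alpha\rangle$ of index $2$ contains the element $c$ of
order $4$, and $c^2$ is the only involution in $R$. Since $L\cap R\ne1$, we get
$c^2\in L$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main-theorem} -- flexible cusp: a compact core}
\label{sec:core}

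We now know that $G_\infty=\{z\mapsto\pm z+\nu\mid\nu\in\Lambda\}$ for a discrete
subgroup $\Lambda$ of $\CC$, and $\Lambda\cap\RR\lambda=\ZZ\lambda$ by Lemma
\ref{lem:G}(2). So a thin strip $\tilde P\subset\partial H$ about the line
$\RR\lambda\times\{5\}$ has stabiliser $W$ and is disjoint from its other
translates. It projects to a suborbifold $P\cong D^2(2,2)$ of $\partial M_0$,
with $\pi_1(P)=W$, whose boundary represents $\alpha$. The rank of $\Lambda$
will play no role.

By Lemma \ref{lem:G}(2) again, the segment $\tilde e=\{0\}\times[1,5]$ of $\eta$
projects to a path $e$ in the singular set of $M_0$, from $o$ to a cone point of
$P$. \emph{This path passes at most once through each point which is not a
vertex.} Indeed, let $x$ and $gx$ be points of $\tilde e$ with cyclic
stabilisers. Then $g\eta=\eta$, so $g$ or $gf$ lies in $G_\infty$. Hence $g$ acts
on $\eta$ by $t\mapsto t$ or $t\mapsto1/t$, and $gx=x$.

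Consider a compact connected $3$-suborbifold $X\subset M_0$ which is a
neighbourhood of $e$ and satisfies $X\cap\partial M_0=P$. Its frontier is a
properly embedded $2$-suborbifold of $M_0$ with boundary $\partial P$. There is a
homomorphism
\[
\rho_X\colon G^*\to\pi_1(X),
\]
defined as follows. The universal cover $\tilde X$ covers the component of the
preimage of $X$ in $\HH^3$ that contains the simply connected set
$\tilde e\cup\tilde P$. Lift this set to $\tilde X$, keeping the same names. Lift
each element of $V$ so that it fixes $\tilde o$, and each element of $W$ so that
it preserves $\tilde P$. The two lifts of $h$ agree, since both fix $\tilde e$
pointwise. The maps $\rho_X$ are compatible with inclusions, and the composite
$G^*\to\pi_1(X)\to G$ is the natural epimorphism.

\begin{definition}
Such a suborbifold $X$ is \emph{admissible} if $\rho_X$ is not injective.
\end{definition}

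Admissible suborbifolds exist. By Lemma \ref{lem:G}(1), some nontrivial element
of $G^*$ gives a loop near $e\cup P$ which is trivial in $M_0$. A null-homotopy
is compact and can be pushed off $\partial M_0$, and we take $X$ large enough to
contain it.

The next lemma is the observation mentioned in the introduction.

\begin{lemma}
\label{lem:no-cut}
Let $X$ be admissible, and let $S$ be a properly embedded $2$-suborbifold of $X$,
disjoint from $P$ and isomorphic to $D^2(n)$ or $S^2(n,n)$. Then $S$ does not
meet $e$ in exactly one point.
\end{lemma}

\begin{proof}
Suppose that it does. The group $\pi_1(X)$ acts on the tree dual to the preimage
of $S$ in $\tilde X$. The arc $\tilde e$ crosses this preimage exactly once, in a
component $\tilde S$. So the vertices of the tree containing $\tilde o$ and
$\tilde P$ are the two ends of the edge dual to $\tilde S$, and they are fixed by
$V$ and $W$ respectively. The stabiliser of $\tilde S$ is the cyclic group
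$\pi_1(S)$ of rotations about $\tilde e$. It meets each of $V$ and $W$ exactly in
$\langle h\rangle$. A reduced word in $V*_{\langle h\rangle}W$ therefore moves
this edge along a path without backtracking. Thus $\rho_X$ is injective, a
contradiction.
\end{proof}

\begin{proposition}
\label{prop:core}
There is an admissible $X$ such that $\pi_1(X)\to G$ is an isomorphism and every
component of its frontier $F$ is non-spherical and $\pi_1$-injective in $M_0$.
\end{proposition}

\begin{proof}
Choose an admissible $X$ whose frontier $F$ has the least complexity, and suppose
that $F$ has a compressing disc $\Delta$. If $\Delta$ lies outside $X$, adding a
regular neighbourhood of $\Delta$ to $X$ gives an admissible suborbifold whose
frontier has smaller complexity. If $\Delta$ lies in $X$, then it misses $e$ by
Lemma \ref{lem:no-cut}, because it has at most one singular point. Cut $X$ along
$\Delta$, and let $X'$ be the component containing $e\cup P$. Since $\Delta$ is
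$\pi_1$-injective, van Kampen's theorem shows that $\pi_1(X')\to\pi_1(X)$ is
injective. So $\Ker\rho_{X'}=\Ker\rho_X$, and $X'$ is admissible with a frontier
of smaller complexity.

Both cases contradict the choice of $X$, so every component of $F$ is
$\pi_1$-injective by Theorem \ref{thm:loop}. A spherical component of $F$ bounds
a discal $3$-orbifold in $M$. This lies on the side away from $X$, since the
union of $X$ and the cusp is connected and unbounded. Add all these discal
orbifolds to $X$. Now $\pi_1(X)\to G$ is injective by van Kampen's theorem, and
it is surjective because its image contains $V$ and $W$.
\end{proof}

\section{Proof of Theorem \ref{main-theorem} -- flexible cusp: filling the core}
\label{sec:filling}

Fix $X$ and $F$ as in Proposition \ref{prop:core}. Let $N$ be the cone over
$S^2(2,2,2)$, with apex $v$, and form
\[
Y=X\cup_P N
\]
by identifying $P$ with a copy of $D^2(2,2)$ in $\partial N$. Let $\epsilon'$ be
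the edge of $N$ from $v$ to the third cone point. Then $N$ is a regular
neighbourhood of $\epsilon'$ in $Y$, and $\alpha$ is a meridian of $\epsilon'$.
By van Kampen's theorem,
\[
Q:=\pi_1(Y)=G/\llangle\alpha^2\rrangle .
\]
Extend $e$ along an edge of $N$ to a path $\bar e$ from $o$ to $v$.

\begin{lemma}
The orbifold $Y$ is good.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:orbifold}(1), we need only exclude a bad $2$-suborbifold $S$.
If $S$ misses $\epsilon'$, it can be isotoped into $X\subset M$, which is
impossible. Otherwise $S$ meets $\epsilon'$ just once, since two points of
$\epsilon'$ have the same index. After an isotopy, $S\cap X$ is then a discal
orbifold bounded by a meridian of $\epsilon'$. This is impossible too, as
$\alpha$ has infinite order in $G$.
\end{proof}

Thus $Q$ acts on a simply connected manifold $\tilde Y$ with quotient $Y$, and
the local groups of $Y$ inject into $Q$. The path $\bar e$ has a lift joining a
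point $\tilde o$ fixed by the four-group $\langle f,h\rangle$ to a point
$\tilde v$ whose stabiliser is the four-group $\langle h,\alpha\rangle$. Near
$\tilde v$, the axis of $\alpha$ projects into $\epsilon'$.

\begin{lemma}
\label{lem:finite}
The group $Q$ is finite.
\end{lemma}

\begin{proof}
Suppose not. Since $h$ is central, $Q/\langle h\rangle$ is the infinite dihedral
group generated by the involutions $f$ and $\alpha$. Let them act on $\RR$ as the
reflections in $0$ and $1$. There is a smooth $Q$-equivariant map
$\tilde Y\to\RR$, namely $y\mapsto\sum_{g\in Q}\psi(g^{-1}y)\,g(0)$, where $\psi$
is a smooth compactly supported function whose translates sum to $1$. It descends
to a map $Y\to[0,1]$ which sends $o$ to $0$ and $v$ to $1$. The preimage of a
generic point of $(0,1)$ is a compact, properly embedded, two-sided
$2$-suborbifold $S$ such that
\begin{enumerate}
\item[(a)]
$S$ meets $\bar e$ in an odd number of points;
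\item[(b)]
the group of each component of $S$ maps into $\langle h\rangle<Q$.
\end{enumerate}
A compression preserves (a), because it adds two parallel copies of a disc. It
preserves (b), because the groups of the new components are generated by loops
in the old ones. By Theorem \ref{thm:loop}, we may therefore assume that every
component of $S$ is $\pi_1$-injective in $Y$.

Take a component $S_0$ meeting $\bar e$ in an odd number of points. It has a cone
point, and its group has order at most $2$. So it is $D^2(2)$ or $S^2(2,2)$, and
it meets $\bar e$ exactly once. It misses $\epsilon'$ by (b), since
$\alpha\notin\langle h\rangle$. An isotopy preserving the singular set now pushes
$S_0$ into $X-P$, contrary to Lemma \ref{lem:no-cut}.
\end{proof}

\begin{proposition}
\label{prop:X}
As oriented pairs, $(X,P)\cong(\orbh(r;m),P_+)$ for some $r\in\QQ$ and $m\ge2$.
\end{proposition}

\begin{proof}
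The manifold $\tilde Y$ is compact and simply connected, so its boundary consists
of spheres. Hence every component of $\partial Y=F\cup_{\partial P}D^2(2)$ is
spherical. As $F$ has no spherical component, $\partial Y$ is connected. As
$\alpha$ has infinite order in $G$, the orbifold $F$ is not discal, and so
$\partial Y$ has three cone points.

Attach to $Y$ the cone over $\partial Y$, with apex $v'$. The resulting closed
orbifold has group $Q$, and it is covered by the manifold obtained by capping off
$\tilde Y$. By Theorem \ref{thm:orbifold}(2), it is $S^3/Q$ with $Q<\SO(4)$. It
has the three distinct vertices $o$, $v$ and $v'$. Proposition
\ref{prop:spherical} identifies it with some $\OO(r;2,m)$, $m\ge2$, in such a way
that $v$ becomes $v_+$ and the edge from $v$ to $v'$ which extends $\epsilon'$
becomes $\epsilon$. The union of the two cones is a regular neighbourhood of this
edge, and $X$ is its exterior.
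\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Only the ``only if'' direction remains. Propositions \ref{prop:core} and
\ref{prop:X} identify $G$ with $\pi_1(\orbh(r;m))$, and $\alpha$ with
$\mu^{\pm1}$. By Lemma \ref{lem:normal-closure} they identify $\Gamma$ with
$\Gamma(r;m)$. We must check that the hyperbolic structure is the one in
Definition \ref{def:groups}.

\smallskip
{\bf Case 1.} $m=2$. Then $\Gamma$ is the group of the link $K(r)$, so it is
torsion-free, and the preimage of $X$ in the manifold $\HH^3/\Gamma$ is a compact
core homeomorphic to $E(K(r))$. The link is non-split, and it is not the trivial
knot since $\Gamma$ is non-abelian. So the boundary tori of the core are
$\pi_1$-injective, and each of them cuts off a cusp neighbourhood, on the side
away from the core. Thus $\HH^3/\Gamma\cong S^3-K(r)$ has finite volume, and
$\Gamma$ is conjugate to the hyperbolic $2$-bridge link group $G(r)$.

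\smallskip
{\bf Case 2.} $m\ge3$. Let $E=\cl(M_0-X)$. Its frontier $F\cong D^2(2,m)$ is
connected and $\pi_1$-injective, and $\pi_1(X)=G$. By van Kampen's theorem,
$\pi_1(E)$ is therefore equal to $\Theta:=\pi_1(F)\cong\ZZ_2*\ZZ_m$. This group
is generated by $\alpha$ and a half-turn $x$ such that $x\alpha$ is a rotation
through $2\pi/m$. It is not virtually abelian, so $x$ moves $\infty$. After an
affine change of coordinate we have $x(z)=-1/z$, and then the trace of $x\alpha$
forces $\alpha(z)=z\pm2\cos(\pi/m)$. So $\Theta$ is a Hecke group. It preserves a
plane $\Pi$, and $\HH^3/\Theta\cong S^2(2,m,\infty)\times\RR$.

Let $Z\cong D^2(2,m)\times\RR$ be obtained from $\HH^3/\Theta$ by deleting the
interior of the cusp $H/\langle\alpha\rangle$. Since $E\cap\partial M_0$ is
connected, $E$ lifts isometrically to a closed subset of $Z$ with frontier $F$.
Outside a neighbourhood of the two singular lines, $Z$ is the product of a pair
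of pants with $\RR$, and $F$ is an incompressible pair of pants with one
essential boundary circle in each boundary annulus. Such a surface is isotopic to
a level of the product \cite[Proposition 3.1]{Waldhausen}. Hence
$E\cong F\times[0,\infty)$ is a neighbourhood of one end of $Z$, and
$M\cong\interior X$.

It follows that the preimage of $E$ in $\HH^3$ contains a neighbourhood of every
point of one of the two open discs at infinity bounded by $\partial\Pi$. The
orbit $G\tilde o\subset\HH^3$ avoids this preimage. So the limit set of $G$
avoids that disc, and its convex hull lies in the closed half-space on the other
side of $\Pi$. The convex core of $M$ therefore meets $E$, and hence $M_0$, in a
compact set. Thus $M$ is a geometrically finite structure on $\orbh(r;m)$ with
parabolic locus $P_+$, and $\Gamma$ is conjugate to the Heckoid group $G(r;m/2)$.
\end{proof}

\end{document}
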